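\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}

\title{Affine maps and subsequences that preserve\\ Poisson genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every integer base, the affine maps and the subsequence selections that preserve Poisson genericity. This gives the Poisson counterparts of the theorems of Wall, Rauzy and Kamae--Weiss on normal numbers. Zero entropy is replaced by much stronger conditions at a logarithmic scale.
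\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $b\ge2$. We identify a real number $x$ with the digits $x_1x_2\ldots$ of its fractional part in base $b$, and write
\[
w_n^k=w_n^k(x):=x_{n+1}\ldots x_{n+k},\qquad n\ge0.
\]
Normality concerns the frequencies of words of fixed length. Rudnick proposed to look instead at words of length $k$ among about $b^k$ digits, where a typical word appears a bounded number of times. Let $w$ be a uniformly distributed word of length $k$, and let $k\to\infty$. We consider two properties of $x$:
\begin{gather}
|\{n<\lambda b^k: w_n^k=w\}|\to\mathrm{Poisson}(\lambda)\text{ in law, for each }\lambda>0;\tag{{\bf P$_0$}}\label{P0}\\
\sum_{n:\,w_n^k=w}\delta_{n/b^k}\to\text{the standard Poisson process on $[0,\infty)$ in law.}\tag{{\bf P}}\label{P}
\end{gather}
Both are called \emph{Poisson genericity} in the literature, and \eqref{P} implies \eqref{P0}. Peres and Weiss proved that almost every $x$ satisfies \eqref{P} and that \eqref{P0} implies normality, see \cite{ABM}. Computable examples are given in \cite{ABM}, a construction for a single $\lambda$ in \cite{BS}, the descriptive complexity is found in \cite{BJKM}, and other numeration systems are treated in \cite{ABCMPW}. Closest to our subject is the work of Hochman and Paviato \cite{HP}, who showed that biasing independent digits by a slowly vanishing amount can destroy the Poisson behavior.

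The stability of normality is described by three classical results. Wall \cite{Wa} proved that it survives rational affine maps and the passage to an arithmetic progression. Rauzy \cite{Ra} proved that adding $y$ preserves normality exactly when the digits of $y$ are completely deterministic, that is, generate only measures of zero entropy. Weiss \cite{We} and Kamae \cite{Ka} proved that selection along $S\subset\N$ preserves normality exactly when $S$ has positive lower density and $\one_S$ is completely deterministic. To our knowledge, the corresponding questions for Poisson genericity have not been answered, even for rational $y$ or for arithmetic progressions. We answer them here.

Let $\|\cdot\|$ be the distance to $\Z$. A sequence tends to $0$ \emph{in density} if it does so along a set of density one. Consider the condition
\begin{equation}
n\,\|b^ny\|\to0\text{ in density.}\tag{{\bf Z}}\label{Z}
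\end{equation}

\begin{Th}\label{A}
Let $\gamma,y\in\R$, $\gamma\ne0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $x\mapsto\gamma x+y$ preserves \eqref{P};
\item[(ii)] $x\mapsto\gamma x+y$ preserves \eqref{P0};
\item[(iii)] $\gamma x+y$ satisfies \eqref{P0} whenever $x$ satisfies \eqref{P};
\item[(iv)] $\gamma=\pm b^j$ for some $j\in\Z$, and $y$ satisfies \eqref{Z}.
\end{enumerate}
\end{Th}

Thus a rational translation preserves Poisson genericity only if its expansion terminates. For $\alpha>0$, all the numbers $\sum_{n\ge2}b^{-\lfloor n\log^\alpha n\rfloor}$ are completely deterministic, but they satisfy \eqref{Z} only for $\alpha>1$.

For $S=\{s_1<s_2<\dots\}\subset\N$, put $x|_S:=x_{s_1}x_{s_2}\ldots$.

\begin{Th}\label{B}
The map $x\mapsto x|_S$ preserves \eqref{P} if and only if:
\begin{enumerate}
\item[\rm({\bf S1})] $S$ has positive lower density;
\item[\rm({\bf S2})] $s_{i+\lfloor\log_bi\rfloor}=s_i+\lfloor\log_bi\rfloor$ for a set of $i$ of density one;
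\item[\rm({\bf S3})] every weak-$*$ limit point in $L^\infty(0,\infty)$ of the functions $t\mapsto\one_S(\lceil Nt\rceil)$, $N\to\infty$, is an indicator function.
\end{enumerate}
Otherwise there is $x$ satisfying \eqref{P} such that $x|_S$ fails even \eqref{P0}.
\end{Th}

In particular, a set which has a density preserves \eqref{P} if and only if this density is $1$ and ({\bf S2}) holds. No arithmetic progression of difference at least $2$ does. We do not determine which of the sets in Theorem~\ref{B} also preserve \eqref{P0}.

Most of the work lies in producing Poisson generic sequences with a hidden bias. In Section~\ref{se:random} we show that a random sequence satisfies \eqref{P} if, roughly speaking, the words that have \emph{already appeared} keep their correct probabilities. The probabilities of the remaining words are then at our disposal, and we use them to create too many repetitions in the image. Theorem~\ref{A} is proved in Section~\ref{se:affine} and Theorem~\ref{B} in Section~\ref{se:select}.

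\section{Preliminaries}

\subsection{Words and cells}
Let $\T=\R/\Z$. A \emph{cell} of order $t$ is an interval $[ib^{-t},(i+1)b^{-t})\subset\T$, and $C_t(\theta)$ is the one containing $\theta$. For a digit $u$, let $\chi_u$ be the function on digits equal to $1$ at $u$ and to $-1/(b-1)$ elsewhere. It has mean zero.

We use two facts about independent uniform digits. For $m\ne m'$, the point $b^mx-b^{m'}x$ is uniform on $\T$. Two distinct translates of a set of $j$ positions carry the same digits with probability $b^{-j}$, even if they overlap.

\subsection{About \eqref{P} and \eqref{P0}}
In terms of Laplace functionals, \eqref{P} says that
\begin{equation}\label{lap}
b^{-k}\sum_{|w|=k}\ \prod_{n:\,w_n^k=w}\bigl(1-\varphi(n/b^k)\bigr)\to\exp\Bigl(-\int\varphi\Bigr)
\end{equation}
for each compactly supported step function $\varphi\colon[0,\infty)\to[0,1]$.

\begin{Remark}\label{stable}
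Changing one word $w_n^k$ changes the left side of \eqref{lap} by at most $2b^{-k}$. Changing one weight $\varphi(n/b^k)$ by $\eta$ changes it by at most $|\eta|b^{-k}$. Hence countably many $\varphi$ suffice in \eqref{lap}. Moreover, neither \eqref{P} nor \eqref{P0} is affected if, for each $\lambda$, we change ${\rm o}(b^k)$ of the words $w_n^k$ with $n<\lambda b^k$.
\end{Remark}

\begin{Def}
Let $R_k(z;N,N')$ be the number of $n\in[N,N')$ such that $w_n^k(z)=w_m^k(z)$ for some $m<n$.
\end{Def}

\begin{Lemma}\label{repeats}
If $z$ satisfies \eqref{P0} then, for each $\lambda$, uniformly in $N\le N'\le\lambda b^k$,
\[
R_k(z;N,N')\le(N'-N)N'b^{-k}+{\rm o}(b^k).
\]
\end{Lemma}
\begin{proof}
There are $b^k(1-e^{-M/b^k})+{\rm o}(b^k)$ distinct words among the $w_n^k(z)$, $n<M$. By monotonicity, this is uniform in $M\le\lambda b^k$. Thus
$R_k(z;N,N')=\int_N^{N'}(1-e^{-t/b^k})\,dt+{\rm o}(b^k)$.
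\end{proof}

\subsection{Orbits passing near zero}
\begin{Lemma}\label{pass}
Let $C\ge1$ and let $\ell$ be large in terms of $C$. For any $\xi\in\T$ and any set $J$ of at most $\ell/2$ consecutive natural numbers,
\[
\sum_{i\in J:\ \|b^i\xi\|\le Cb^{-\ell}}b^\ell\|b^i\xi\|\le2C.
\]
\end{Lemma}
\begin{proof}
From the first index occurring in the sum to the end of $J$, the quantity $\|b^i\xi\|$ is multiplied by $b$ at each step. So the sum is geometric, with terms at most $C$.
\end{proof}

\section{Random sequences satisfying \eqref{P}}\label{se:random}

\subsection{A criterion}
Let $x_1,x_2,\ldots$ be random digits adapted to a filtration $(\cF_n)$. The criterion allows a correction term $\vep_nG_n^k$, which is zero everywhere except in Section~\ref{se:S3}. Here the $\vep_n\in[-1,1]$ are non-random, the $G_n^k$ are random functions from words of length $k$ to $[0,1]$, and, uniformly in $k$,
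\begin{equation}\label{corr}
\sum_{n<M}\vep_n={\rm o}(M),\qquad\sum_{n<M}\sum_w|G_{n+1}^k(w)-G_n^k(w)|={\rm O}(M).
\end{equation}

\begin{Prop}\label{crit}
Let $c>0$. Suppose that for each $n$ in a set of density one there is a non-random integer $a(n)\in[n-\log^3n,n]$ such that, uniformly for $\frac12\log_bn\le k\le2\log_bn$:
\begin{enumerate}
\item[(a)] $\sum_w\bigl|\PP(w_n^k=w\mid\cF_{a(n)})-b^{-k}(1+\vep_nG_n^k(w))\bigr|={\rm o}(1)$, where $w$ runs over the words of length $k$ appearing in $x_1\ldots x_{a(n)}$;
\item[(b)] $\PP(w_n^k=w_m^k)\le n^{-c}$ for all $m<n$.
\end{enumerate}
Then $x$ satisfies \eqref{P} almost surely.
\end{Prop}

The proof is a version of the compensator argument for Poisson convergence, cf.\ \cite{Br}.

\begin{proof}
Fix $\varphi$ as in \eqref{lap}, supported in $[0,\lambda)$, and write $\varphi_n=\varphi(n/b^k)$. Put
\[
M_n(w):=\prod_{m<n:\,w_m^k=w}(1-\varphi_m),\qquad F_n:=b^{-k}\sum_wM_n(w).
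\]
Then
\begin{equation}\label{rec}
F_{n+1}=F_n-b^{-k}\varphi_nM_n(w_n^k).
\end{equation}
Discarding ${\rm o}(b^k)$ indices, we consider only those $n\in[b^{k/2},\lambda b^k]$ which lie in the given set. Let $n^*:=a(n)-k$. We have $M_n(w_n^k)=M_{n^*}(w_n^k)$ unless $w_n^k=w_m^k$ for some $m\in[n^*,n)$. By (b), the expected number of such $n$ is ${\rm O}(k^3b^{k-ck/2})$. By the Borel--Cantelli lemma, their number is almost surely ${\rm o}(b^k)$.

The function $1-M_{n^*}$ is $\cF_{a(n)}$-measurable and is supported on words appearing in $x_1\ldots x_{a(n)}$. Hence (a) gives
\[
\E\bigl(M_{n^*}(w_n^k)\mid\cF_{a(n)}\bigr)=F_n-\vep_ng_n+{\rm o}(1),\qquad g_n:=b^{-k}\sum_w(1-M_n(w))G_n^k(w).
\]
By \eqref{corr}, the sequence $(\varphi_ng_n)$ has total variation ${\rm O}(1)$, and summation by parts gives $\sum_{n<tb^k}\varphi_n\vep_ng_n={\rm o}(b^k)$ uniformly in $t$.

Let $D_n$ be $M_{n^*}(w_n^k)$ minus its conditional expectation. These variables are bounded, and $\E D_nD_{n'}=0$ once $a(n')\ge n+k$. So $b^{-k}\sum_{n<tb^k}\varphi_nD_n$ has second moment ${\rm O}(k^3b^{-k})$. Almost surely it tends to $0$ for all rational $t$, hence uniformly in $t$.

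Summing \eqref{rec}, we find that $f_k(t):=F_{\lfloor tb^k\rfloor}$ almost surely satisfies
\[
f_k(t)=1-\int_0^t\varphi f_k+{\rm o}(1)
\]
uniformly on $[0,\lambda]$. Gronwall's lemma now gives \eqref{lap}.
\end{proof}

\subsection{General scheme of the constructions}\label{se:scheme}
In all our constructions the digits of $x\in[0,1]$ are independent and uniform, except during a sparse sequence of \emph{stages}. We fix a small constant $\lambda>0$. A stage has parameters $N$ and $k$, with
\[
\lambda/b<Nb^{-k}\le\lambda,
\]
and changes only digits beyond position $N$. All earlier stages end before position $N_0:=\lfloor\sqrt N\rfloor$. The symbol ${\rm o}(1)$ refers to $N\to\infty$, with all constants fixed. Away from the stages, the hypotheses of Proposition~\ref{crit} hold with $a(n)=n$.

Except in Section~\ref{se:S1}, a stage is cut into \emph{segments} $(a,a+L]$ of equal length, which are filled successively. An incomplete last segment receives uniform digits. While filling a segment, we call a word \emph{old} if it appears in $x_1\ldots x_a$, and we take $a(n)=a$.

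Let $z$ be the image of $x$ under the map being studied. Suppose that for some $c>0$, at all large stages, there are non-random $N_1\le N_2={\rm O}(N)$ with
\begin{equation}\label{excess}
\E R_k(z;N_1,N_2)\ge(N_2-N_1)N_2b^{-k}+cN.
\end{equation}
By Lemma~\ref{repeats} and Fatou's lemma, $z$ then fails \eqref{P0} with positive probability. So in each case we have to check the hypotheses of Proposition~\ref{crit} and the inequality \eqref{excess}.

\subsection{Riesz products which do not affect old words}
Densities below are taken with respect to the uniform law on words.

\begin{Lemma}\label{riesz}
Let $r\in\{1,2\}$. Let $(\alpha_i,\beta_i]$ be subintervals of a segment, of length greater than $r$, with $\alpha_i<\alpha_{i+1}$ and $\beta_i+r\le\beta_{i+1}$. Let $h_i$ be a function of the digits in $(\alpha_i,\beta_i]$, with $|h_i|\le1/2$. Assume that $h_i$ has mean zero in its first digit, and mean zero in the block of its last $r$ digits. Then $\prod_i(1+h_i)$ is a probability density with the following properties.
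\begin{enumerate}
\item[(a)] Its marginal on an interval $(n,n+t]$ is the product of the factors with $\alpha_i\ge n$ and $\beta_i-r<n+t$. If one of them has $\beta_i=n+t+1$, it is averaged over its last digit.
\item[(b)] Given all preceding digits, any word of length $t$ has probability at most $(3/4)^{t-2}$ of coming next.
\item[(c)] Suppose that each $h_i$ vanishes on old words and, if $r=2$, that so does its mean over the last digit. Then every old word $w$ has probability $b^{-|w|}$ at every place in the segment.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first digit of the leftmost factor occurs in no other factor, so averaging over it removes that factor. The same holds for the last $r$ digits of the rightmost factor. Removing factors from both ends, we see that the total mass is $1$, and we obtain (a). Since subwords of old words are old, (c) follows.

Now apply (a) to initial intervals. Given the preceding digits, the block $(\beta_i-r,\beta_i]$ has law $b^{-r}(1+h_i)\le(3/4)^r$, and any digit outside these blocks is uniform. This gives (b).
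\end{proof}

\begin{Remark}\label{ok}
Suppose that the segments have length $k^2$ and are filled as in Lemma~\ref{riesz}(c), with $\cF_a$-measurable functions $h_i$. Then Proposition~\ref{crit} applies. Indeed, we only have to exclude the $n$ within ${\rm O}(k)$ of an endpoint of a segment, and these have density zero.
\end{Remark}

\section{Affine maps}\label{se:affine}
Throughout this section, $z:=\gamma x+y$.

\subsection{\eqref{Z} is sufficient}
\begin{Prop}\label{suff}
If $\gamma=\pm b^j$ and $y$ satisfies \eqref{Z}, then $x\mapsto z$ preserves \eqref{P} and \eqref{P0}.
\end{Prop}
\begin{proof}
Multiplication by $b^j$ shifts the digits, and multiplication by $-1$ permutes the alphabet. So assume $\gamma=1$, and fix $\eta,\lambda>0$. By \eqref{Z}, $\|b^ny\|\le\eta b^{-k}$ for all but ${\rm o}(b^k)$ of the $n<\lambda b^k$. For such $n$ we have $w_n^k(z)=w_n^k(x)$ unless $\|b^{n+k}x\|\le\eta$. As $x$ is normal, the latter happens for at most $2\eta\lambda b^k+{\rm o}(b^k)$ indices. We conclude by Remark~\ref{stable}.
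\end{proof}

In proving the converse we may multiply both $\gamma$ and $y$ by $\pm b^j$. This affects neither \eqref{Z} nor the validity of \eqref{P0} for $z$.

\subsection{Irrational multipliers}
\begin{Prop}\label{irr}
If $\gamma$ is irrational, there is $x$ satisfying \eqref{P} such that $z$ fails \eqref{P0}.
\end{Prop}

We use the randomizing effect of an irrational dilation on digits. For normality, this effect was studied in \cite{DGW}.

\begin{proof}
We may assume $\gamma>1$. Let $Q$ be a large continued fraction denominator of $\gamma$, and define $L$ by $b^{2L}\le Q<b^{2L+2}$. Any $Q$ consecutive multiples of $\gamma$ put $Q|J|+{\rm O}(1)$ points in each arc $J\subset\T$. So, for $A$ uniform in $\{0,\dots,b^{4L}-1\}$,
\begin{equation}\label{disc}
\PP(\gamma A\in J)=|J|+{\rm O}(b^{-2L}).
\end{equation}
Put $k:=\lfloor\sqrt L\rfloor$ and $N:=\lfloor b^k/20\rfloor$. Cut the stage $(N,2N]$ into segments of length $5L$.

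The first $4L$ digits of a segment are uniform. Put $a':=a+4L$ and let $X$ be the integer with digits $x_1\ldots x_{a'}$. Independently choose $\zeta\in[0,1)$ with uniform digits at even places and zeros at odd places. Define $t\in[0,1/\gamma)$ by
\[
\gamma(X+t)+b^{a'}y\equiv\zeta\pmod1.
\]
The last $L$ digits of the segment are the first $L$ digits of $t$.

For $0\le s\le L-k$, the point $b^{a'+s}z$ lies within $\gamma b^{-k}$ of $b^s\zeta$. Hence $w_{a'+s}^k(z)$ belongs to a fixed set of ${\rm O}(b^{k/2})$ words. It follows that $R_k(z;N,2N)\ge(1/5-{\rm o}(1))N$. This gives \eqref{excess}, since $2N^2b^{-k}\le N/10$.

The hypotheses of Proposition~\ref{crit} are clear for words inside the first $4L$ digits. Up to a set of density zero, it remains to treat $w_n^{k'}$ with $n=a'+s$, $k\le s\le L-2k$ and $\frac12\log_bn\le k'\le2k$. By \eqref{disc}, given $\cF_a$, the law of the first $L$ digits of $t$ is within ${\rm O}(b^{-L})$ in total variation of that for a uniform point of $[0,1/\gamma)$. The image of such a point under $b^s$ is within ${\rm O}(b^{-s})$ of uniform on $\T$. This proves (a).

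For (b), note that $x_1\ldots x_n$ determines the only word which can realize $w_n^{k'}=w_m^{k'}$. Condition on $X$ and on the first $s$ digits of $\zeta$. Then $t$ lies in one of ${\rm O}(1)$ cells of order $s$. So the event confines $\zeta$ to ${\rm O}(1)$ intervals of length $\gamma b^{-s-k'}$, and it has conditional probability ${\rm O}(b^{-k'/2})$.
\end{proof}

\subsection{Rational multipliers: targets}\label{se:targets}
Let $\gamma$ be rational. We may assume that $\gamma=p/q$ with $p,q\ge1$ and $\gcd(q,pb)=1$, and that either $\gamma=1$ or $\gamma\notin\{b^j:j\in\Z\}$. Implied constants may depend on $b,\gamma,y$.

For a small constant $\delta>0$, the stage is $(N,(1+\delta)N]$, cut into segments of length $k^2$. They will be filled as in Remark~\ref{ok}, using intervals of length $k-{\rm O}(1)$ which avoid the first $k$ digits of the segment.

Let $x'$ have the same first $N$ digits as $x$, followed by fresh uniform digits. We include $x'$ in $\cF_N$, put $z':=\gamma x'+y$, and argue conditionally on the first $N_0$ digits.

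\begin{Def}
For $N_0\le m\le N$, the set of \emph{targets} at time $n$ is
\[
\cT_{n,m}:=\{\tau\in\T:\ p\tau=pb^mx'+q(b^m-b^n)y\}.
\]
\end{Def}

This set consists of $p$ equally spaced points, each equal to $b^mx'$ plus a non-random constant. Also, $b\cT_{n,m}\subset\cT_{n+1,m+1}$.

To explain the definition, let $\Gamma_n\colon\R/q\Z\to\T$ be the map $T\mapsto\gamma T+b^ny$, so that $\Gamma_n(b^nx)=b^nz$. The set $\Gamma_n^{-1}(b^mz')$ projects bijectively onto $\cT_{n,m}$. The set $\Gamma_n^{-1}(C_k(b^mz'))$ consists of $p$ arcs. They project to arcs $I(\tau)\ni\tau$, $\tau\in\cT_{n,m}$, of length $b^{-k}/\gamma$.

\begin{Remark}\label{unif}
For $m\ge N_0+k$, the law of $b^mx'$ modulo $q$ is within ${\rm o}(1)$ of uniform. The arcs above belong to a non-random partition of $\R/q\Z$. So, up to ${\rm o}(1)$ in total variation, each target $\tau$ is uniform on $\T$, and given $I(\tau)$ it is uniform on $I(\tau)$.
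\end{Remark}

\begin{Def}
Fix constants $D\ge1$ and $K\ge2/\gamma$. We call $\tau\in\cT_{n,m}$ \emph{isolated} if
\[
{\rm dist}\bigl(b^s\tau,\ \cT_{n+s,m'}\cup\{b^{m'}x'\}\bigr)>Kb^{-k}
\]
for all $0\le s\le D$ and all $m'\in[N_0,N]$ with $m'\ne m+s$.
\end{Def}

Since $b^{m+s}x'-b^{m'}x'$ is uniform, a target is isolated with probability $1-{\rm O}_{D,K}(\lambda)$.

Fix an integer $d\ge1$. Let $I^d(\tau)$ be the union of the cells of order $k+d$ contained in $I(\tau)$. Let $\mu_n$ be the law of $b^nx\in\T$ given $\cF_a$, where $a$ is the beginning of the segment of $n$. Choose $n\in[N,(1+\delta)N)$, $m\in[N_0,N]$ and $\tau\in\cT_{n,m}$ uniformly at random, and put
\[
Y:=\one_{\{\tau\text{ is isolated}\}}\,\mu_n(I^d(\tau))/|I(\tau)|.
\]
We set $Y:=0$ if $n$ is within $2k$ of an endpoint of a segment, or in the incomplete segment, or if $m\notin[N_0+k,N-2k]$. These cases have probability ${\rm o}(1)$ and are ignored below.

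\begin{Lemma}\label{Y}
If $\E Y\ge1+2\delta$ at all large stages, then \eqref{excess} holds.
\end{Lemma}
\begin{proof}
By Lemma~\ref{riesz}(a), $Y$ is bounded. Since $|b^m(z-z')|\le\gamma b^{-2k}$, we have $w_m^k(z)=w_m^k(z')$ with probability $1-{\rm o}(1)$.

On each cell of $I^d(\tau)$, one residue of $\lfloor b^nx\rfloor$ modulo $q$ guarantees that $b^nz\in C_k(b^mz')$. The first $k$ digits of the segment are uniform and independent of its other digits, and $b$ is invertible modulo $q$. So, given these other digits, that residue has probability $1/q+{\rm o}(1)$.

For fixed $n$, the arcs of isolated targets are disjoint. Summing over the $(1+{\rm o}(1))Np$ targets and over $n$, we get
\[
\E R_k(z;N,(1+\delta)N)\ge\delta N\cdot Np\cdot\frac1q\cdot\frac{b^{-k}}\gamma\,(\E Y-{\rm o}(1))=\delta N^2b^{-k}(\E Y-{\rm o}(1)).
\]
The first term on the right of \eqref{excess} is $\delta N^2b^{-k}(1+\delta)$.
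\end{proof}

\subsection{When the arcs are not cells}
\begin{Prop}\label{mis}
Suppose that $\gamma\ne1$, or that $\|b^ny\|$ does not tend to $0$ in density. Then there is $x$ satisfying \eqref{P} such that $z$ fails \eqref{P0}.
\end{Prop}

We will move mass towards each target without changing the mass of the cells containing it. For a digit $v$, define a function on words of length two by
\[
f_v:=\bigl(\one_{(v+1,0)}-\one_{(b-1,b-1)}\bigr)+\bigl(\one_{(v-1,b-1)}-\one_{(0,0)}\bigr),
\]
where the first bracket is omitted if $v=b-1$, and the second if $v=0$. It has mean zero and vanishes on words beginning with $v$. For $\tau,\theta\in\T$ with digits $\tau_i,\theta_i$, put
\[
g_{\tau,t}(\theta):=\one_{C_t(\tau)}(\theta)\,f_{\tau_{t+1}}(\theta_{t+1},\theta_{t+2}).
\]
This function is supported in $C_t(\tau)\setminus C_{t+1}(\tau)$, so different $t$ give disjoint supports.

\begin{Lemma}\label{gain}
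Let $I\subset[0,1)$ be a non-degenerate half-open interval. Then $\int_Ig_{\tau,t}\ge0$ for all $\tau\in I$ and all $t$. If $I$ is not a cell, and $t$ is the order of the smallest cell $C$ containing $I$, then $\int_Ig_{\tau,t}>0$ for a set of $\tau\in I$ of positive measure.
\end{Lemma}
\begin{proof}
On each component of $C_t(\tau)\setminus C_{t+1}(\tau)$, the function $g_{\tau,t}$ equals $1$ on the cell of order $t+2$ nearest to $\tau$, equals $-1$ on the farthest one, and vanishes elsewhere. So each component contributes a non-negative amount.

For the second claim, assume by symmetry that $\sup I<\sup C$. The interval $I$ meets at least two cells of order $t+1$. If $\tau$ lies in the leftmost of them, then $\sup I$ is interior to the right component, whose contribution is therefore positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mis}]
\emph{The available gain.} If $\gamma=1$, choose $\kappa>0$ such that $\{n:\|b^ny\|\ge\kappa\}$ has upper density greater than $\kappa$, and call $n$ \emph{good} if $\|b^{n+k}y\|\ge\kappa$. If $\gamma\ne1$, put $\kappa=1$ and call every $n$ good. For any $\delta$ there are arbitrarily large $N$ for which a proportion at least $\kappa-{\rm o}(1)$ of the stage is good. We use only such $N$.

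Fix $j_0$ with $b^{-j_0}\le1/\gamma\le b^{j_0}/8$. Write $I=I(\tau)$ and
\[
V:=|I|^{-1}\sum_{|t-k|\le j_0}\int_Ig_{\tau,t}\in[0,1].
\]
By Remark~\ref{unif}, $I\subset C_{k-j_0}(\tau)$ with probability at least $1/2$. Rescale this cell to $[0,b^{j_0})$, so that $I$ becomes $[\alpha,\alpha+1/\gamma)$. The mean of $V$ over $\tau\in I$ is a continuous function of $\alpha$ which does not depend on $k$. By Lemma~\ref{gain}, it is positive unless $\gamma=1$ and $\alpha\in\Z$. If $\gamma=1$, then $\|\alpha\|=\|b^{n+k}y\|$. By compactness and Remark~\ref{unif}, the good $n$ therefore give
\begin{equation}\label{V}
\E V\ge c_0-{\rm o}(1),
\end{equation}
where $c_0>0$ depends only on $b,\gamma,\kappa$.

\emph{The construction.} Let $p'$ be the largest divisor of $p$ prime to $b$, and choose $e$ with $(p/p')\mid b^e$. For $N_0+e\le m<N$, put
\[
\cT^\circ_{n,m}:=b^e\cT_{n-e,m-e}\subset\cT_{n,m}.
\]
This is a coset of $\frac1{p'}\Z/\Z$, so multiplication by $b$ is injective on it. If $\tau\in\cT_{n,m}$ and $s\ge e$, then $b^s\tau\in\cT^\circ_{n+s,m+s}$.

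Take large constants $j\ge j_0$ and $d\ge j_0+2$, and set
\[
\ell:=k-j-e-1,\qquad D:=d+j+e,\qquad K:=(1+1/\gamma)b^{D+1}.
\]
By the \emph{middle} of a point of $\T$ we mean the word formed by its digits $2,\dots,\ell+1$.

At time $N$ choose a parity at random. For $n$ of this parity, we define $h_n$ on the digits in $(n,n+\ell+3]$. Write them as $uwv_1v_2$, with $|w|=\ell$. Suppose that $w$ is the middle of exactly one $\sigma\in\bigcup_m\cT^\circ_{n,m}$, and let the digits of $\sigma$ begin with $u_0wv_0$. Say that $w$ is \emph{blocked} if $wv$ is old for some digit $v\ne v_0$. If it is not blocked, put
\[
h_n(uwv_1v_2):=\tfrac12\chi_{u_0}(u)f_{v_0}(v_1,v_2).
\]
In all other cases put $h_n(uwv_1v_2):=0$. Lemma~\ref{riesz}(c) applies with $r=2$, so $x$ satisfies \eqref{P} almost surely.

\emph{The density near a target.} Suppose that $\tau\in\cT_{n,m}$ is isolated and that $I\subset C_{k-j}(\tau)$. This has probability $1-{\rm O}(b^{-j})-{\rm O}_{j,d}(\lambda)-{\rm o}(1)$. By Lemma~\ref{riesz}(a), $\mu_n(I^d(\tau))$ involves only the functions $h_{n+s}$ with $0\le s<D$.

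Let $\theta\in I$, and suppose that $b^s\theta$ has the same middle as some $\sigma\in\cT^\circ_{n+s,m'}$. Then $\|b\sigma-b^{s+1}\tau\|\le Kb^{-k}$. Isolation gives $m'=m+s$, and hence $b\sigma=b^{s+1}\tau$. There are two cases.
\begin{itemize}
\item If $s<e$, then $\theta$ and $\tau$ share their first $s+\ell+2$ digits. So $v_1=v_0$, and $h_{n+s}$ vanishes at $b^s\theta$.
\item If $s\ge e$, then $\sigma=b^s\tau$. The points $\theta$ and $\tau$ share the digits $s+2,\dots,s+\ell+1$ and are ${\rm O}(b^{-k})$ apart, so they also share the earlier digits. Thus $u=u_0$ and $\theta\in C_{s+\ell+1}(\tau)$.
\end{itemize}
Taking $\theta=\tau$ shows that, for $s\ge e$, the middle of $b^s\tau$ meets the uniqueness requirement in the definition of $h_{n+s}$.

Let $A$ be the set of $t=s+\ell+1\le k+d-2$ such that $s\ge e$, the number $n+s$ has the chosen parity, and the middle of $b^s\tau$ is not blocked. We have shown that the density of the first $k+d$ digits of $b^nx$ equals
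\[
\prod_{t\in A}\bigl(1+\tfrac12g_{\tau,t}\bigr)=1+\tfrac12\sum_{t\in A}g_{\tau,t}
\]
on $I^d(\tau)\setminus C_{k+d-1}(\tau)$. Therefore
\begin{equation}\label{low}
Y\ge1+\frac1{2|I|}\sum_{t\in A}\int_Ig_{\tau,t}-{\rm O}(b^{-d}),
\end{equation}
and every term of the sum is non-negative.

\emph{Blocking is rare.} Fix $t=s+\ell+1$ with $|t-k|\le j_0$, so that $s\ge e$. All but at most $2\delta N$ old words of length $\ell+1$ have the form $w_{m'}^{\ell+1}(x')$ with $N_0\le m'\le N$. For fixed $n$, each exceptional word blocks isolated targets for at most one value of $m$. This accounts for probability ${\rm O}(\delta)$.

If $w_{m'}^{\ell+1}(x')$ is the blocking word, isolation forces $m'=m+s+1$. Put $\xi:=b^{s+1}(\tau-b^mx')$, which does not depend on $x'$. Then $\|\xi\|\le b^{-\ell}$, while $b^{m'}x'$ and $b^{m'}x'+\xi$ lie in different cells of order $\ell+1$. The latter has probability at most $b^{\ell+1}\|\xi\|$. Moreover,
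\[
\|\xi\|\le\|p\xi\|=\|qb^{s+1}(b^m-b^n)y\|\le pb^{-\ell}.
\]
Replacing $(n,m)$ by $(n+1,m+1)$ multiplies $(b^m-b^n)y$ by $b$. By Lemma~\ref{pass}, applied along these diagonals, the average of this probability is ${\rm O}(1/k)$.

Each $t$ has the right parity with probability $1/2$, independently of $I$ and $\tau$. Hence \eqref{V} and \eqref{low} give
\[
\E Y\ge1+c_0/4-{\rm O}(b^{-j}+b^{-d}+\delta)-{\rm O}_{j,d}(\lambda)-{\rm o}(1).
\]
Choose $j,d$ large, then $\delta$ and $\lambda$ small, and apply Lemma~\ref{Y}.
\end{proof}

\subsection{When the arcs are almost cells}
\begin{Prop}\label{ali}
Suppose that $\gamma=1$ and $\|b^ny\|\to0$ in density, but \eqref{Z} fails. Then there is $x$ satisfying \eqref{P} such that $z$ fails \eqref{P0}.
\end{Prop}
\begin{proof}
Now $\cT_{n,m}$ is the single point $b^mx'+(b^m-b^n)y$. Put $\ell:=k-2$, $D:=1$, $K:=b^2$, and define middles as before. Choose $\kappa>0$ such that $\{n:\|b^ny\|\ge\kappa/n\}$ has upper density greater than $\kappa$. We use stages in which this set has proportion at least $\kappa$.

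By Lemma~\ref{pass}, only ${\rm o}(N)$ indices of the stage satisfy $\kappa/n\le\|b^ny\|\le2b^{-\ell}$. So a proportion at least $\kappa-{\rm o}(1)$ satisfy $2b^{-\ell}<\|b^ny\|<1/(2b)$. For these, $\|b^{n+1}y-b^ny\|>2b^{-\ell}$, and no point is within $b^{-\ell}$ of both $b^ny$ and $b^{n+1}y$. Consequently,
\begin{equation}\label{far}
\|(b^{m+1}-b^{n+1})y\|>b^{-\ell}
\end{equation}
for a proportion at least $\kappa/2-{\rm o}(1)$ of the pairs $(n,m)$.

Write the digits in $(n,n+k]$ as $uwv$, with $|w|=\ell$. Suppose that $w$ is not old and is the middle of exactly one target at time $n$, whose digits begin with $u_0wv_0$. Then put $h_n(uwv):=\frac12\chi_{u_0}(u)\chi_{v_0}(v)$. Otherwise put $h_n(uwv):=0$. Lemma~\ref{riesz}(c) applies with $r=1$, so $x$ satisfies \eqref{P} almost surely.

For isolated $\tau$, the mass $\mu_n(C_k(\tau))$ is $b^{-k}$ if the middle of $\tau$ is old, and $\frac32b^{-k}$ otherwise. Under \eqref{far}, this middle differs from all the words $w_{m'}^\ell(x')$, $N_0\le m'\le N$. The remaining old words account for at most $2\delta N$ values of $m$.

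Finally, $\|b^{n+k}y\|\le b^{-d}$ for all but ${\rm o}(N)$ indices $n$. For these, with probability $1-{\rm O}(b^{-d})$, the set $I^d(\tau)$ contains all of $C_k(\tau)$ except at most one cell of order $k+d$. By Lemma~\ref{riesz}(b), that cell carries a fraction ${\rm O}((3/4)^d)$ of the mass. Thus
\[
\E Y\ge1+\kappa/4-{\rm O}\bigl((3/4)^d+\delta+\lambda\bigr)-{\rm o}(1),
\]
and Lemma~\ref{Y} applies for $d$ large and $\delta,\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{suff}, (iv) implies (i) and (ii). Each of these implies (iii). If (iv) fails, then one of Propositions~\ref{irr}, \ref{mis} and~\ref{ali} shows that (iii) fails.
\end{proof}

\section{Subsequences}\label{se:select}
Throughout this section, $z:=x|_S$. The four subsections together prove Theorem~\ref{B}.

\subsection{({\bf S1}), ({\bf S2}) and ({\bf S3}) are sufficient}
Let $x$ satisfy \eqref{P}, and fix $\varphi$ as in \eqref{lap}. By ({\bf S2}), for each $\lambda$ we have $w_i^k(z)=w^k_{s_{i+1}-1}(x)$ for all but ${\rm o}(b^k)$ of the $i<\lambda b^k$. So, up to ${\rm o}(1)$, the left side of \eqref{lap} for $z$ and $\varphi$ equals the same expression for $x$ and $\psi_k$. Here $\psi_k$ takes the value $\varphi(i/b^k)$ on $b^{-k}[s_{i+1}-1,s_{i+1})$, $i\ge0$, and vanishes elsewhere.

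We have $\int\psi_k\to\int\varphi$, and by ({\bf S1}) the supports of the $\psi_k$ are uniformly bounded. By ({\bf S3}), any subsequence has a further subsequence along which $\one_S(\lceil b^kt\rceil)$ converges weakly to an indicator $\one_E$. Weak convergence of indicators to an indicator is convergence in $L^1_{\rm loc}$. Hence $\psi_k(t)\to\one_E(t)\varphi(|E\cap[0,t]|)$ in $L^1$. Approximating this limit by step functions and using Remark~\ref{stable}, we obtain \eqref{lap} for $z$.\qed

\subsection{({\bf S1}) is necessary}\label{se:S1}
Suppose that ({\bf S1}) fails. Take $\lambda=1/20$ and stages with $s_N/N\to\infty$. Cut the indices $N<i\le2N$ into blocks of length $3k$. In each complete block, let the digits $x_{s_i}$ repeat one fresh uniform word of length $k$ three times. All other digits are independent and uniform. Then $R_k(z;N,2N)\ge(1/3-{\rm o}(1))N$, which gives \eqref{excess}.

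Call $n$ \emph{bad} if $(n,n+2\log_bn]$ contains at least $k/4$ modified positions, or contains a modified position whose block has diameter greater than $\frac12\log^3n$ in $x$. For $M\ge s_N/3$, the number of bad $n\in[M,2M]$ of the first kind is ${\rm O}(Nk^{-1}\log M)={\rm o}(M)$. Only ${\rm O}(M/\log^3M)$ blocks of such large diameter are relevant, and each accounts for ${\rm O}(k\log M)$ values of $n$. So the bad $n$ have density zero.

Let $n$ be any other index, and let $\frac12\log_bn\le k'\le2\log_bn$. Then $w_n^{k'}$ is uniform and independent of the digits up to $a(n):=\lceil n-\log^3n\rceil$. It also has at least $\frac15\log_bn$ unmodified digits, each of which is uniform given all its predecessors. Thus Proposition~\ref{crit} applies.\qed

\subsection{({\bf S2}) is necessary}
We may now assume $s_i\le Ci$ for all $i$. Suppose that the set $E$ of indices violating the equality in ({\bf S2}) has positive upper density. Then $|E\cap[M,2M)|\ge\kappa M$ for some $\kappa>0$ and arbitrarily large $M$.

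Let $1/\delta$ be a large integer, and split $[M,2M)$ into $1/\delta$ equal intervals. The sequence $s_i$ increases by more than $4C\delta M/\kappa$ on at most a fraction $\kappa/2$ of them. So one of them, $[N,N')$, satisfies, up to rounding,
\[
N'\le(1+\delta)N,\qquad s_{N'}-s_N={\rm O}(\delta N),\qquad|E\cap[N,N')|\ge\tfrac\kappa2(N'-N).
\]
Cut the stage $(s_N,s_{N'}]$ into segments of length $k^2$. For all but ${\rm O}(N/k)$ indices $i\in[N,N')$, the interval $[s_{i+1},s_{i+k}]$ lies in one segment. Write its digits as $uwv$, with $u,v$ single digits. Let $\pi_i(w)$ be the word formed by the $k-2$ digits of $w$ whose positions are in $S$.

Write $w_m^k(z)=u_m\omega_mv_m$ for $N_0\le m<N-k$, again with $u_m,v_m$ single digits. Call $m$ \emph{single} if $\omega_m\ne\omega_{m'}$ for all other $m'$ in this range. On average, all but ${\rm O}(\lambda N)$ of these indices are single. Put
\[
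h_i(uwv):=\tfrac12\chi_{u_m}(u)\chi_{v_m}(v)
\]
if $w$ is not old and $\pi_i(w)=\omega_m$ with $m$ single, and $h_i(uwv):=0$ otherwise. By Remark~\ref{ok}, with $r=1$, the sequence $x$ satisfies \eqref{P} almost surely. By Lemma~\ref{riesz}(a), for single $m$,
\[
\PP\bigl(w_i^k(z)=w_m^k(z)\mid\cF_a\bigr)=b^{-k}(1+\eta_{i,m}/2),
\]
where $\eta_{i,m}$ is the proportion of words in $\pi_i^{-1}(\omega_m)$ which are not old.

Let $i+1\in E$. For small $\lambda$ we have $k-1\ge\log_b(i+1)$, so $w$ has a position outside $S$. Hence $\eta_{i,m}\ge1/2$, unless two distinct old words project to $\omega_m$. Only ${\rm O}(\delta N)$ old words of the relevant length fail to appear within $(N_0,s_N]$. Within that range, the expected number of pairs of places with equal projections is at most $s_N^2b^{2-k}={\rm O}(\lambda N)$. Summing over $m$ and $i$, we obtain
\[
\E R_k(z;N,N')\ge(N'-N)Nb^{-k}\bigl(1+\kappa/8-{\rm O}(\delta+\lambda)-{\rm o}(1)\bigr).
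\]
For small $\delta$ and $\lambda$, this gives \eqref{excess}.\qed

\subsection{({\bf S3}) is necessary}\label{se:S3}
This time we do change the probabilities of old words. We raise them on $S$ and lower them off $S$, so that the two effects cancel for $x$.

Put $\ell:=k-2$. Call a word $w$ of length $\ell$ \emph{simple} if it appears exactly once in $x_1\ldots x_a$, and this occurrence extends there to $u_0wv_0v_0'$, where $u_0,v_0,v_0'$ are digits. For simple $w$, put
\[
H(uwv):=\chi_{u_0}(u)\chi_{v_0}(v),\qquad H'(uwvv'):=\chi_{u_0}(u)\one_{\{v=v_0\}}\chi_{v_0'}(v').
\]
For all other $w$, put $H=H'=0$.

\begin{Lemma}\label{markov}
For $|\vep|\le1/10$ there is a stationary Markov chain of digits, of order $\ell+2$ and with transition probabilities at most $3/4$, in which each old word $W$ has probability $b^{-|W|}(1+\vep G(W))$. Here $G(W)=1$ if $|W|\ge\ell+2$ and the $\ell$ digits preceding the last digit of $W$ form a simple word, and $G(W)=0$ otherwise.
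\end{Lemma}
\begin{proof}
For a word $W$ of length $\ell+3$, let $W^-$ and $W^+$ consist of its first and last $\ell+2$ digits. Give $W$ the density
\[
1+\vep\bigl(H(W^-)+H(W^+)-H'(W)\bigr).
\]
Both $H$ and $H'$ have mean zero in their first digit and in their last digit. So both marginals of length $\ell+2$ equal $1+\vep H$, and shorter marginals are uniform. This defines a stationary chain whose transition probabilities are at most $1.3/(0.9b)<3/4$.

If $W$ is old, then $H(W^-)=H'(W)$, so its density is $1+\vep H(W^+)$. For a longer old word, the product formula for the chain therefore telescopes to $1+\vep H$, evaluated at the last $\ell+2$ digits. This equals $1+\vep G$.
\end{proof}

Assume ({\bf S1}) and ({\bf S2}), and suppose that a limit point $\rho$ in ({\bf S3}) is not an indicator. After rescaling $N$, we may assume that $1$ is a Lebesgue point of $\rho$, with value $\rho_0\in(0,1)$. We use stages $(N,(1+\delta)N]$ along a sequence giving the limit $\rho$.

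Cut each stage into segments of length $L\le k^2$, where $L/k\to\infty$ slowly. By ({\bf S2}), we can arrange that all but ${\rm o}(N)$ elements of $S$ in the stage lie in segments contained in $S$. Fill the segment $(a,a+L]$ with a fresh sample of the chain of Lemma~\ref{markov}, with
\[
\vep:=\frac1{10L}\int_a^{a+L}\bigl(\one_S(\lceil t\rceil)-\rho(t/N)\bigr)\,dt.
\]
Let $\vep_n$ be this number for $n$ in the segment, and let $G_n^{k'}$ be the function $G$ on old words of length $k'$, extended by zero. Outside the segments, both are zero.

By weak convergence, $\sum_{n<M}\vep_n={\rm o}(M)$. When $a$ increases by one, at most one word of length $k'$ becomes old, and at most two words gain or lose simplicity. So $G$ changes at ${\rm O}(1)$ words of length $k'$, and \eqref{corr} holds. Now Lemma~\ref{markov} gives both hypotheses of Proposition~\ref{crit}, and $x$ satisfies \eqref{P} almost surely.

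Put $N_1:=|S\cap[1,N]|$ and $N_2:=|S\cap[1,(1+\delta)N]|$. By ({\bf S1}), $N={\rm O}(N_1)$ and $N_2=(1+{\rm O}(\delta))N_1$. If $\delta$ is small then, at all large stages, $N_2-N_1\ge\rho_0\delta N/2$, and the mean of $\vep_n$ over the elements of $S$ in the stage is at least $(1-\rho_0)/20$.

By ({\bf S2}), all but ${\rm o}(N)$ of the words $w_m^k(z)$, $m<N_1$, consist of consecutive digits of $x$ within $(N_0,N]$. At any segment, on average all but ${\rm O}((\lambda+\delta)N)$ of these words have a simple word as their middle $\ell$ digits. Such words are pairwise distinct, and each has probability $b^{-k}(1+\vep)$ at every place in the segment. Therefore
\[
\E R_k(z;N_1,N_2)\ge(N_2-N_1)N_1b^{-k}\Bigl(1+\frac{1-\rho_0}{20}-{\rm O}(\lambda+\delta)-{\rm o}(1)\Bigr).
\]
For small $\delta$ and $\lambda$, this gives \eqref{excess}, and Theorem~\ref{B} is proved.\qed

\end{document}
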